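\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K_\varphi}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title[Oscillation classes for arbitrary profiles]{Oscillation Classes: Linearity and Normability for Arbitrary Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a positive nondecreasing concave function on $(0,1]$ and let $X$ be a rearrangement-invariant space. With no further hypothesis on either, we determine when
\[
\cN_{\varphi,X}(f)=\left\|\frac{f^{**}-f^*}{\varphi}\right\|_X+\|f\|_1
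\]
is equivalent to a rearrangement-invariant norm. This happens exactly when a canonical space $X^\circ\subset X$ is an interpolation space for $(L^1,\Lambda_\varphi)$ and has positive lower Boyd index. J.~Mart\'{\i}n had solved the problem for profiles satisfying two Hardy conditions. His interpolation and supremal criteria are shown to fail for every other profile.

We also prove that the least rearrangement-invariant space containing an oscillation class consists of the sums of two members of the class. Hence the class is normable as soon as it is closed under addition. These two results hold when the oscillation is measured in a general Banach function lattice. We apply them to weak-$L^\infty$, the Hansson--Brezis--Wainger spaces and the Gaussian profile.
\end{abstract}

\maketitle

\section{Introduction}

The oscillation $f^{**}-f^*$ of the decreasing rearrangement of a function on $(0,1)$ was used by Bennett, DeVore and Sharpley \cite{BDS} to define weak-$L^\infty$. It is also the left-hand side of many pointwise Sobolev inequalities,
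\[
f^{**}(t)-f^*(t)\lesssim\varphi(t)\,|\nabla f|^{**}(t);
\]
see \cite{BMR,MM}. Here $\varphi(t)=t^{1/n}$ in Euclidean space, and $\varphi(t)\simeq(\log(e/t))^{-1/2}$ near zero in Gauss space.\footnote{We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on the spaces and the profile but not on the functions involved, and $A\simeq B$ if $A\lesssim B\lesssim A$.} Taking the norm of a rearrangement-invariant (r.i.) space $X$ leads to
\[
\cN_{\varphi,X}(f)=\left\|\frac{f^{**}-f^*}{\varphi}\right\|_X+\|f\|_1,
\qquad
\cO_\varphi(X)=\{f\in L^1:\cN_{\varphi,X}(f)<\infty\}.
\]
We answer two questions about these classes.

\medskip
\noindent\emph{Can an oscillation class be a linear space without being normable?}

\smallskip
\noindent\emph{Which classes $\cO_\varphi(X)$ are normable when the concave profile $\varphi$ is arbitrary?}
\medskip

Linearity, the lattice property and normability were studied for weighted $L^p$ norms of the oscillation by Carro, Gogatishvili, Mart\'{\i}n and Pick \cite{CGMP}. Power profiles and general $X$ were treated by Pustylnik \cite{Pu} and by Kerman and Pick \cite{KP}. The latter authors used the power case of the operator
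\[
S_\psi h(t)=\frac1{\psi(t)}\sup_{0<s\le t}\psi(s)h^*(s),\qquad \psi(t)=\frac t{\varphi(t)}.
\]
Kub\'{\i}\v{c}ek \cite[Theorem~1.2]{Ku} showed that boundedness of $S_\psi$ on $X'$ gives normability for a wider class of profiles, which does not contain the Gaussian one. Embeddings of oscillation classes are studied in \cite{M0}. The closest result to ours is the main theorem of Mart\'{\i}n \cite[Theorem~11]{M}. It assumes that $\Lambda_\varphi\hookrightarrow X$ and that $\varphi$ is \emph{admissible}, that is,
\begin{equation}\label{eq:adm}
\int_0^t\frac{\varphi(s)}s\,ds\lesssim\varphi(t),\qquad
\int_t^1\frac{ds}{s\varphi(s)}\lesssim\frac1{\varphi(t)},\qquad 0<t<1,
\end{equation}
and it asserts that
\begin{equation}\label{eq:martin}
\cN_{\varphi,X}\text{ is r.i.-normable}
\iff X\in\Int(L^1,\Lambda_\varphi)
\iff S_\psi:X'\to X'.
\end{equation}
Admissibility excludes both the Gaussian profile and the profile $\varphi=1$ of weak-$L^\infty$.

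The answer to the first question is negative. We prove that
\begin{equation}\label{eq:intro-sum}
\cO_\varphi(X)+\cO_\varphi(X)\quad\text{is the least r.i. space containing }\cO_\varphi(X).
\end{equation}
Neither concavity of $\varphi$ nor rearrangement invariance of $X$ is needed for this. For oscillations measured in a general function lattice, even a quasi-normed one, we characterize linearity by an interpolation property of the associated Ces\`aro space.

The second question involves a new difficulty: without admissibility, the class $\cO_\varphi(X)$ does not determine $X$. We show that there is nevertheless a least r.i. space $X^\circ$ generating the same class, and we call it the \emph{core} of $X$. Our main result, Theorem~\ref{thm:main}, states that for every concave profile and every r.i. space,
\begin{equation}\label{eq:intro-main}
\begin{aligned}
\cO_\varphi(X)\text{ is linear}
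&\iff\cN_{\varphi,X}\text{ is r.i.-normable}\\
&\iff X^\circ\in\Int(L^1,\Lambda_\varphi)\text{ and }\underline\alpha_{X^\circ}>0\\
&\iff S_\psi:(X^\circ)'\to(X^\circ)',
\end{aligned}
\end{equation}
where $\underline\alpha$ is the lower Boyd index. It also gives an equivalent inequality involving only $X$. The core equals $X$ when the upper Boyd index of $X$ is less than $1$. It also equals $X$ when $\varphi$ is admissible, and then we recover \eqref{eq:martin}.

Neither change to \eqref{eq:martin} can be avoided. For \emph{every} non-admissible $\varphi$, the class $\cO_\varphi(\Lambda_\varphi)$ is not linear, while some Lorentz space $X$ with $\underline\alpha_X=0$ generates a normable class. In general, the condition $X\in\Int(L^1,\Lambda_\varphi)$ is neither sufficient nor necessary.

Section~\ref{sec:back} fixes notation. Section~\ref{sec:sums} proves \eqref{eq:intro-sum} and treats general lattices. Section~\ref{sec:core} constructs the core. Section~\ref{sec:main} proves \eqref{eq:intro-main} and its sharpness, and Section~\ref{sec:appl} contains the applications.

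\section{Background and setup}\label{sec:back}

Functions are real valued and defined on $(0,1)$, and are extended by zero to $[1,\infty)$ when convenient. We write $\mu_f(y)=|\{|f|>y\}|$, we denote by $f^*$ the right-continuous decreasing rearrangement, and we put
\[
Pv(t)=\frac1t\int_0^tv(s)\,ds,\qquad Qv(t)=\int_t^1v(s)\,\frac{ds}s,\qquad f^{**}=Pf^*.
\]
The notation $g\prec f$ means $g^{**}\le f^{**}$. Recall that $f+g\prec f^*+g^*$. Since $\int(|f|-\lambda)_+=\sup_t t(f^{**}(t)-\lambda)$, we have
\begin{equation}\label{eq:hlp}
g\prec f\quad\Longrightarrow\quad\int_0^1(|g|-\lambda)_+\le\int_0^1(|f|-\lambda)_+,\qquad\lambda\ge0.
\end{equation}

For $f\in L^1$ and $t>0$ set $F_f(t)=t(f^{**}(t)-f^*(t))$. We use the classical identities
\begin{equation}\label{eq:F}
F_f(t)=\int_0^1(|f|-f^*(t))_+=\int_{\{y>0:\,\mu_f(y)\le t\}}\mu_f(y)\,dy
\end{equation}
and
\begin{equation}\label{eq:fss}
f^{**}(t)=\int_t^\infty F_f(s)\,\frac{ds}{s^2}.
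\end{equation}
The function $F_f$ is nondecreasing, $F_f(0+)=0$, and $F_f=\|f\|_1$ on $[1,\infty)$. Moreover $F_{f^*+g^*}=F_f+F_g$. By Fubini's theorem,
\begin{equation}\label{eq:FQ}
F_{Qv}(t)=\int_0^tv,\qquad\|Qv\|_1=\|v\|_1,\qquad 0\le v\in L^1.
\end{equation}

Our r.i. spaces are those of \cite{BS}, where the following facts can be found. An r.i. space $X$ has the Fatou property and equals its second associate $X''$. If $g\prec f$, then $\|g\|_X\le\|f\|_X$; in particular, averaging over disjoint sets is a contraction on $X$. The fundamental function is $\phi_X(t)=\|\chi_{(0,t)}\|_X$. If $D_sv(t)=v(t/s)$, then $\|D_s\|_{X\to X}\le\max\{1,s\}$. The Boyd indices $\underline\alpha_X$ and $\overline\alpha_X$ are the limits of $\log\|D_s\|_{X\to X}/\log s$ as $s\to0$ and $s\to\infty$. By submultiplicativity and Boyd's theorem,
\begin{equation}\label{eq:boyd}
\begin{gathered}
\underline\alpha_X>0\iff\lim_{s\to0}\|D_s\|_{X\to X}=0\iff P:X'\to X',\\
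\overline\alpha_X<1\iff P:X\to X.
\end{gathered}
\end{equation}
If $A_1\hookrightarrow A_0$, then $Z\in\Int(A_0,A_1)$ means that $A_1\hookrightarrow Z\hookrightarrow A_0$ and that the linear operators which are contractions on both $A_0$ and $A_1$ are uniformly bounded on $Z$. For Banach spaces the uniformity is automatic.

\begin{definition}
A \emph{profile} is a nondecreasing concave function $\varphi:(0,1]\to(0,1]$ with $\varphi(1)=1$. The case $\varphi(0+)>0$ is allowed.
\end{definition}

For a profile $\varphi$, the function $\psi(t)=t/\varphi(t)$ is nondecreasing and at most $1$. The Lorentz and Marcinkiewicz norms
\[
\|f\|_{\Lambda_\varphi}=\varphi(0+)\|f\|_\infty+\int_0^1f^*\varphi',\qquad
\|h\|_{M_\psi}=\sup_{0<t<1}\psi(t)h^{**}(t)
\]
are associate to each other. Summing geometric series shows that $\varphi$ is admissible whenever
\begin{equation}\label{eq:halving}
\varphi(t/L)\le\tfrac12\varphi(t)\quad\text{for some $L>1$ and all }0<t\le1.
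\end{equation}
Since $S_\psi h(t)=\sup_{0<s<1}\min\{1,\psi(s)/\psi(t)\}h^*(s)$, the function $S_\psi h$ is nonincreasing and
\begin{equation}\label{eq:Slow}
S_\psi h(t)\ge\sup_{0<s<1}\psi(s)h^*(s),\qquad0<t<1.
\end{equation}

Put $\omega_f=(f^{**}-f^*)/\varphi$. Since $t\varphi(t)\omega_f(t)=F_f(t)$,
\begin{equation}\label{eq:local}
\omega_f(t)\le(s/t)^2\omega_f(s)\quad(0<t\le s<1),\qquad
\omega_f\le4\|f\|_1\quad\text{on }[1/2,1).
\end{equation}
We write $I_j=[2^{-j-1},2^{-j})$ for $j\ge0$. A functional on $L^1$ is \emph{r.i.-normable} if it is equivalent to the norm of an r.i. space, infinite values included. A class is \emph{solid} if together with $f$ it contains every $g$ with $|g|\le|f|$. The symbols $\hookrightarrow$ and $\simeq$ between classes include the corresponding inequalities between their functionals.

\section{Sums and the optimal Banach exterior}\label{sec:sums}

In this section $E$ is a quasi-normed function lattice on $(0,1)$. We assume only that $\chi_{(1/2,1)}\in E$ and that $E$ has the Fatou property: $0\le v_n\uparrow v$ implies $\|v_n\|_E\uparrow\|v\|_E$, where $\|v\|_E=\infty$ for $v\notin E$. Set
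\[
\cN_E(f)=\|f^{**}-f^*\|_E+\|f\|_1,\qquad\cO(E)=\{f\in L^1:\cN_E(f)<\infty\}.
\]
The choice $\|v\|_E=\|v/\varphi\|_X$ gives $\cO_\varphi(X)$. Define also
\[
\widehat\cN_E(g)=\inf\{\cN_E(f):g\prec f\},\qquad
\widehat\cO(E)=\{g:\widehat\cN_E(g)<\infty\}.
\]
The results of this section rest on two pointwise estimates.

\begin{lemma}\label{lem:two}
Let $f,g\in L^1$ and $g\prec f$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The function $h=\max\{f^*,g^*\}$ satisfies $F_h\le2F_f$ on $(0,\infty)$.
\item One can write $g=g_1+g_2$ with $\|g_i\|_1\le3\|f\|_1$ and $F_{g_i}\le3F_f$ on $(0,1/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t$ and put $\lambda=f^*(t)$. Since $h(t)\ge\lambda$, formulas \eqref{eq:F} and \eqref{eq:hlp} give
\[
F_h(t)\le\int(h-\lambda)_+\le\int(f^*-\lambda)_++\int(g^*-\lambda)_+\le2F_f(t).
\]

For (b), write $g=\varepsilon|g|$ with $|\varepsilon|=1$. Let $k(x)=f^*(x)$ on $B_1=(0,1/2)$ and $k(x)=f^*(x-1/2)$ on $B_2=(1/2,1)$. Define
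\[
g_i=\varepsilon k\quad\text{on }B_i,\qquad g_i=\varepsilon(|g|-k)\quad\text{off }B_i.
\]
Then $g_1+g_2=g$ and $|g_i|\le\max\{k,|g|\}$ almost everywhere. For every $\lambda\ge0$ it follows that
\[
\int(|g_i|-\lambda)_+\le\int(k-\lambda)_++\int(|g|-\lambda)_+\le3\int(|f|-\lambda)_+.
\]
The choice $\lambda=0$ gives the $L^1$ bound. For $t<1/2$ we have $g_i^*(t)\ge f^*(t)$, because $|g_i|=k$ on $B_i$. The choice $\lambda=f^*(t)$ therefore gives $F_{g_i}(t)\le3F_f(t)$.
\end{proof}

\begin{theorem}[The exterior as a sum]\label{thm:sum}
We have
\[
\widehat\cO(E)=\cO(E)+\cO(E)=\{g:g^*\le f^*\text{ for some }f\in\cO(E)\}.
\]
The functional $\widehat\cN_E$ is a quasi-norm, and
\[
\widehat\cN_E(g)\simeq\inf\{\cN_E(g_1)+\cN_E(g_2):g=g_1+g_2\}.
\]
If $E$ is normed, then $\widehat\cN_E$ is an r.i. norm and $\widehat\cO(E)$ is the least r.i. space containing $\cO(E)$.
\end{theorem}

\begin{proof}
Let $\kappa\ge1$ be the constant in the quasi-triangle inequality of $E$. If $g_i\prec f_i$, then $g_1+g_2\prec f_1^*+f_2^*$ and
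\[
\cN_E(f_1^*+f_2^*)\le\kappa\bigl(\cN_E(f_1)+\cN_E(f_2)\bigr).
\]
Thus $\widehat\cN_E$ satisfies the quasi-triangle inequality with constant $\kappa$. Since $\widehat\cN_E\le\cN_E$, we obtain $\cO(E)+\cO(E)\subset\widehat\cO(E)$ and one half of the equivalence. Conversely, let $g\prec f\in\cO(E)$. The functions in Lemma~\ref{lem:two}(b) satisfy
\[
g_i^{**}-g_i^*\le3(f^{**}-f^*)+6\|f\|_1\chi_{[1/2,1)},
\]
so $\cN_E(g_i)\lesssim\cN_E(f)$. The second description of $\widehat\cO(E)$ follows from Lemma~\ref{lem:two}(a).

The functional $\widehat\cN_E$ is homogeneous, monotone and rearrangement invariant. Comparison with constant functions gives $\|g\|_1\le\widehat\cN_E(g)\le\|g\|_\infty$. It remains to verify the Fatou property. Let $0\le g_n\uparrow g$ and $\widehat\cN_E(g_n)\uparrow L<\infty$. Choose $f_n=f_n^*$ with $g_n\prec f_n$ and $\cN_E(f_n)\to L$. Since $f_n(t)\le\|f_n\|_1/t$, Helly's theorem allows us to assume that $f_n\to f$ pointwise and that $\|f_n\|_1\to\|f\|_1+c$ for some $c\ge0$. Dominated convergence on $(t,1)$ gives $\int_0^tf_n\to c+\int_0^tf$. Hence $F_{f_n}\to c+F_f$ almost everywhere. By the Fatou property of $E$,
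\[
\left\|\frac{c+F_f(t)}t\right\|_E+\|f\|_1+c\le L,
\qquad\text{while}\qquad\int_0^tg^*\le c+\int_0^tf.
\]
Choose $\delta\in[0,1]$ so that $k=g^*\chi_{(0,\delta)}$ has integral $\min\{c,\|g\|_1\}$. Then $\int_0^tk=\min\{c,\int_0^tg^*\}$, so $g\prec f+k$. Since $F_k\le\|k\|_1\le c$, we obtain $\widehat\cN_E(g)\le\cN_E(f+k)\le L$.

Thus $\widehat\cO(E)$ is an r.i. space when $\kappa=1$. Every r.i. space containing $\cO(E)$ contains $\widehat\cO(E)$, since its norm is monotone with respect to $\prec$.
\end{proof}

Define the Ces\`aro space $\cC E$ by
\[
\|v\|_{\cC E}=\bigl\|P|v|\bigr\|_E+\|v\|_1.
\]
We shall use the Sedaev--Semenov theorem (see \cite{CK}): if the $K$-functionals of $v_1$ and $v$ for a couple of weighted $L^1$ spaces satisfy $K(t,v_1)\le K(t,v)$ for all $t>0$, then $v_1=Tv$ for a linear operator $T$ bounded on both spaces.

\begin{theorem}[Linearity implies normability]\label{thm:linear}
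The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cO(E)$ is closed under addition;
\item $\cO(E)$ is solid;
\item $\cN_E(g)\lesssim\cN_E(f)$ whenever $g\prec f$;
\item $\cN_E$ is a quasi-norm;
\item $\cC E\in\Int(L^1,L^1(dt/t))$.
\end{enumerate}
If $E$ is normed, they hold if and only if $\cN_E$ is r.i.-normable.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:sum}, each of (i) and (ii) implies $\cO(E)=\widehat\cO(E)$ as sets. Suppose that this equality holds and that (iii) fails. By homogeneity there are nonnegative nonincreasing $g_n\prec f_n$ with $\cN_E(f_n)\le(2\kappa)^{-n}$ and $\cN_E(g_n)\ge n$. Put $f=\sum f_n$ and $g=\sum g_n$. Then $F_f=\sum F_{f_n}$ almost everywhere, so the Fatou property gives $\cN_E(f)\le\sum\kappa^n\cN_E(f_n)<\infty$. Since $g\prec f$, we have $g\in\cO(E)$. But $F_g\ge F_{g_n}$ and $\|g\|_1\ge\|g_n\|_1$, so $\cN_E(g)\ge n$ for all $n$. This is a contradiction.

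Condition (iii) says that $\cN_E\simeq\widehat\cN_E$. It therefore implies (ii), (iv) and, for normed $E$, r.i.-normability. Each of the last two properties implies (i).

We turn to (v). By \eqref{eq:FQ}, $\|v\|_{\cC E}=\cN_E(Q|v|)$. For the couple $(L^1,L^1(dt/t))$,
\[
K(t,v)=\int_0^1|v(s)|\min\{1,t/s\}\,ds=t\,(Q|v|)^{**}(t).
\]
Hence $Q|Tv|\prec Q|v|$ for every contraction $T$ of the couple. Also $Q|v|\le\|v\|_{L^1(dt/t)}$. Thus (iii) implies (v).

Assume (v), and let $|g|\le|f|$ with $f\in\cO(E)$. The functions $\int_1^2F_g(rt)\,dr$ and $2\int_{1/2}^1F_f(rt)\,dr$ of $t\in(0,1]$ are nondecreasing, locally Lipschitz and vanish at $0+$. They are therefore the primitives of nonnegative functions $v_1$ and $v_0$ in $L^1$. Put $v=v_0+2\|f\|_1\chi_{(1/2,1)}$. Then $v\in\cC E$, because
\[
Pv\le f^{**}-f^*+2\|f\|_1\chi_{(1/2,1)}.
\]
By \eqref{eq:FQ}, for all $t>0$,
\[
F_g(t)\le F_{Qv_1}(t)\le F_g(2t),\qquad F_f(t/2)\le F_{Qv}(t).
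\]
Now \eqref{eq:fss} gives $(Qv_1)^{**}\le2g^{**}\le2f^{**}\le4(Qv)^{**}$. The Sedaev--Semenov theorem yields $v_1\in\cC E$. Since $g^{**}-g^*\le Pv_1$, we conclude that $g\in\cO(E)$. This proves (ii).
\end{proof}

\section{Recovery and the oscillation core}\label{sec:core}

From now on $\varphi$ is an arbitrary profile and $X$ is an arbitrary r.i. space. Consider the convex cone
\[
\cK=\{u:(0,1)\to[0,\infty):\ u\text{ nonincreasing},\ t\varphi(t)u(t)\text{ nondecreasing}\}.
\]
It contains the nonnegative constants. The next lemma shows that the oscillation class depends exactly on the restriction of the norm of $X$ to this cone. The majorant in (a) is of the kind used in \cite[Theorem~9.5]{CPS} and \cite[proof of Theorem~8]{M}.

\begin{lemma}\label{lem:cone}
\textup{(a)} For $f\in L^1$ there is $u\in\cK$ with $\omega_f\le u$ and $\|u\|_X\lesssim\cN_{\varphi,X}(f)$.

\textup{(b)} For $u\in\cK\cap X$ there is $f\in L^1$ with $\omega_f=u$ and $\cN_{\varphi,X}(f)\lesssim\|u\|_X$.
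\end{lemma}

\begin{proof}
(a) Let $u(t)=\sup_{t\le s<1}\omega_f(s)$. If $t_1\le s<t_2$, then
\[
t_1\varphi(t_1)\omega_f(s)\le F_f(s)\le F_f(t_2)\le t_2\varphi(t_2)u(t_2).
\]
The inequality between the outer terms is clear for $s\ge t_2$. Hence $u\in\cK$. If $t\le s\le1/2$, then \eqref{eq:local} shows that $\omega_f\ge\omega_f(s)/4$ on $[s,2s)$, a set of measure at least $t$. Using \eqref{eq:local} also for $s\ge1/2$, we get $u\le4\omega_f^*+4\|f\|_1$ almost everywhere.

(b) The function $F(t)=t\varphi(t)u(t)$ is nondecreasing. It is continuous since $u$ is nonincreasing, and $F(t)\le\int_0^tu$. Put $f(t)=\int_t^1s^{-1}\,dF(s)$. Fubini's theorem gives $F_f=F$ on $(0,1)$ and $\|f\|_1=F(1-)\le\|u\|_1$.
\end{proof}

\begin{definition}
The \emph{core} $X^\circ$ of $X$ with respect to $\varphi$ is the r.i. space whose associate norm is
\begin{equation}\label{eq:core}
\|h\|_{(X^\circ)'}=\sup\left\{\int_0^1uh^*:\ u\in\cK,\ \|u\|_X\le1\right\}.
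\end{equation}
\end{definition}

The right-hand side is an r.i. norm, because it is a supremum of Lorentz norms and lies between a positive multiple of $\|h\|_1$ and $\|h\|_{X'}$. By duality,
\begin{equation}\label{eq:same}
\|v\|_X\le\|v\|_{X^\circ}\quad\text{for all }v,\qquad
\|u\|_X=\|u\|_{X^\circ}\quad\text{for }u\in\cK.
\end{equation}
The following theorem extends the order-reflection principle of \cite[Theorem~7]{M} to all profiles.

\begin{theorem}[Recovery of the core]\label{thm:core}
We have $\cO_\varphi(X^\circ)\simeq\cO_\varphi(X)$. For every r.i. space $A$,
\[
\cO_\varphi(A)\hookrightarrow\cO_\varphi(X)\iff A^\circ\hookrightarrow X^\circ.
\]
Thus $X^\circ$ is the least r.i. space $Z$ with $\cO_\varphi(Z)\simeq\cO_\varphi(X)$. If $\varphi$ is admissible, or if $\overline\alpha_X<1$, then $X^\circ\simeq X$.
\end{theorem}

\begin{proof}
With $u$ as in Lemma~\ref{lem:cone}(a), formula \eqref{eq:same} gives
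\[
\|\omega_f\|_X\le\|\omega_f\|_{X^\circ}\le\|u\|_X\lesssim\cN_{\varphi,X}(f).
\]
This proves the first assertion, and hence the implication from right to left. If $\cO_\varphi(A)\hookrightarrow\cO_\varphi(X)$, then Lemma~\ref{lem:cone}(b) gives $\|u\|_X\lesssim\|u\|_A$ on $\cK$. By \eqref{eq:core}, $(X^\circ)'\hookrightarrow(A^\circ)'$, that is, $A^\circ\hookrightarrow X^\circ$. In particular, $\cO_\varphi(Z)\simeq\cO_\varphi(X)$ implies $X^\circ\simeq Z^\circ\hookrightarrow Z$.

For the last assertion we use the operator $P_\varphi v=P(\varphi v)/\varphi$ of \cite[Lemma~6]{M}. It is dominated by $P$, so it is bounded on $X$ if $\overline\alpha_X<1$. If $\varphi$ is admissible, it is bounded on $L^\infty$ and, by \eqref{eq:adm}, on $L^1$, and hence again on $X$. Let $v=v^*\in X$ and $f=Q(\varphi v)$. By \eqref{eq:FQ} and concavity, $\omega_f=P_\varphi v\ge v/2$ and $\|f\|_1\le\|v\|_1$. Therefore
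\[
\|v\|_{X^\circ}\le2\|\omega_f\|_{X^\circ}\lesssim\cN_{\varphi,X}(f)\lesssim\|v\|_X.\qedhere
\]
\end{proof}

\section{Normability and interpolation}\label{sec:main}

We first describe the spaces on which $S_\psi$ is bounded. For admissible profiles this is done in \cite[Proposition~4]{M} by identifying $S_\psi h$ with a $K$-functional of $h$ for the couple $(L^\infty,M_\psi)$. That identification depends on admissibility, so we argue directly.

\begin{proposition}\label{prop:S}
Let $Z$ be an r.i. space. Then $S_\psi$ is bounded on $Z'$ if and only if $Z\in\Int(L^1,\Lambda_\varphi)$ and $\underline\alpha_Z>0$.
\end{proposition}

\begin{proof}
Suppose that $S_\psi$ is bounded on $Z'$, with norm $C$. Let $v=v^*\in Z$ and $\lambda>2$. Put $t_j=\lambda^{-j}$, $J_j=(t_j/2,t_j)$ and
\[
z=\sum_{j\ge1}\left(\int_{t_j}^{t_{j-1}}v(s)\,\frac{ds}s\right)\chi_{J_j}.
\]
Given $w\ge0$ with $\|w\|_{Z'}\le1$, let $w_j$ be its mean on $J_j$ and let $h=\sum_{j\ge1} w_j\chi_{J_j}$. Then $\|h\|_{Z'}\le1$ and $h^*\ge w_j$ on $(0,t_j/2)$. Since $\psi(s)/\psi(t)\ge s/t$ for $s\le t$, we have $S_\psi h(t)\ge t_jw_j/(2t)$ for $t\ge t_j$. Hence
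\[
\int_0^1zw=\sum_{j\ge1}\frac{t_jw_j}2\int_{t_j}^{t_{j-1}}v(t)\,\frac{dt}t\le\int_0^1v\,S_\psi h\le C\|v\|_Z.
\]
Thus $\|z\|_Z\le C\|v\|_Z$. On the other hand, for $t_{j+1}/2\le t<t_j/2$ and $j\ge1$,
\[
z^*(t)\ge v(t_{j-1})\log\lambda\ge v(2\lambda^2t)\log\lambda,
\]
and $v(2\lambda^2t)=0$ for $t\ge t_1/2$. It follows that $\|D_{1/(2\lambda^2)}\|_{Z\to Z}\le C/\log\lambda$. By \eqref{eq:boyd}, $\underline\alpha_Z>0$ and
\begin{equation}\label{eq:SP}
\|S_\psi(h^{**})\|_{Z'}\lesssim\|h\|_{Z'},\qquad h\in Z'.
\end{equation}
Together with \eqref{eq:Slow}, this gives $Z'\hookrightarrow M_\psi$, that is, $\Lambda_\varphi\hookrightarrow Z$.

Let $T$ be a contraction on $L^1$ and on $\Lambda_\varphi$, let $T^*$ be its adjoint on $L^\infty$, and let $h\in L^\infty$. If $|a|\le\chi_B$ and $|B|=t$, the inequality $h^*\le h^*\chi_{(0,t)}+h^*(t)$ yields
\[
\left|\int a\,T^*h\right|\le\int(Ta)^*h^*
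\le\varphi(t)\|h^*\chi_{(0,t)}\|_{M_\psi}+th^*(t)\le2t\,S_\psi(h^{**})(t).
\]
Here we used $\|h^*\chi_{(0,t)}\|_{M_\psi}=\sup_{s\le t}\psi(s)h^{**}(s)$. Thus $(T^*h)^{**}\le2S_\psi(h^{**})$. By \eqref{eq:SP}, $|\int h\,Tv|\lesssim\|v\|_Z\|h\|_{Z'}$ for $v\in Z$ and bounded $h$. Monotone convergence and duality give $\|Tv\|_Z\lesssim\|v\|_Z$.

Conversely, assume that $Z\in\Int(L^1,\Lambda_\varphi)$ and $\underline\alpha_Z>0$. By the Fatou property it suffices to consider bounded $h=h^*$. Put $\sigma=\psi S_\psi h$. For $a<b$,
\[
0\le\sigma(b)-\sigma(a)\le h(a)\bigl(\psi(b)-\psi(a)\bigr)\le h(a)\frac{b-a}{\varphi(a)}.
\]
So $\sigma$ is locally Lipschitz and $\varphi\sigma'\le h$ almost everywhere. Moreover $\varphi(t)\sigma(t)=tS_\psi h(t)\to0$ as $t\to0$. Integrating $(\varphi\sigma)'$ gives
\begin{equation}\label{eq:SviaP}
S_\psi h\le P(h+\varphi'\sigma).
\end{equation}
Since $\sigma(t)/t$ is nonincreasing, we can choose $0<\tau_j\le2^{-j-1}$ such that $\sigma\le4\psi(\tau_j)h(\tau_j)$ on $I_j$. Define
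\[
Uw(t)=\frac{\varphi'(t)}{\varphi(\tau_j)}\int_0^{\tau_j}w,\qquad t\in I_j.
\]
Then $\varphi'\sigma\le4Uh$. We have $|Uw|\le\varphi'\psi\|w\|_\infty\le\|w\|_\infty$. We also have $|Uw|\le\varphi'\|w\|_{M_\psi}$ and $\|\varphi'\|_{M_\psi}\le1$. So $U$ is an integral operator with nonnegative kernel which is a contraction on $L^\infty$ and on $M_\psi$. Its transpose is a contraction on $L^1$ and on $\Lambda_\varphi$, and is therefore bounded on $Z$ with a bound independent of $h$. By duality, $\|\varphi'\sigma\|_{Z'}\lesssim\|h\|_{Z'}$. Now apply \eqref{eq:SviaP} and \eqref{eq:boyd}.
\end{proof}

The next lemma links $S_\psi$ with solidity. The constants in (a) do not depend on the profile.

\begin{lemma}\label{lem:solid}
\textup{(a)} For $f\in L^1$ and $h=h^*\in L^1$,
\[
\frac18\int_0^1\omega_f\,S_\psi h\le\sup_{g^*\le f^*}\int_0^1\omega_g\,h
\le\int_0^1\bigl(\omega_f+\|f\|_1\bigr)S_\psi h.
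\]
\textup{(b)} For $g\in L^1$,
\[
\|\omega_g\|_X\lesssim\|g\|_1+\sup\left\{\int_0^1\omega_g\,h:\ h=h^*,\ \|h\|_{X'}\le1\right\}.
\]
\end{lemma}

\begin{proof}
(a) Put $k=\psi h$ on $(0,1)$ and $k=0$ on $[1,\infty)$. Let $\sigma(t)=\sup_{s\le t}k(s)$ for $t>0$, and
\[
\eta(r)=r\int_r^1k(t)\,\frac{dt}{t^2},\qquad
\theta(r)=r\int_r^1\sigma(t)\,\frac{dt}{t^2},\qquad0<r\le1,
\]
with $\eta(0)=\theta(0)=0$. By \eqref{eq:F} and Tonelli's theorem,
\begin{equation}\label{eq:layer}
\int_0^1\omega_g\,h=\int_0^\infty\eta(\mu_g(y))\,dy,\qquad
\int_0^1\omega_f\,S_\psi h=\int_0^\infty\theta(\mu_f(y))\,dy.
\end{equation}
The function $\theta(r)+r\sigma(1)=\int_1^\infty\sigma(rx)x^{-2}\,dx$ is a nondecreasing majorant of $\eta(r)$. The upper bound now follows from $\mu_g\le\mu_f$, $\int\mu_f=\|f\|_1$ and \eqref{eq:Slow}.

For the lower bound, note that $k(t)/t=h(t)/\varphi(t)$ is nonincreasing. Hence, for $0<s<1$,
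\[
k(s)\le2\int_{s/2}^sk(\tau)\,\frac{d\tau}\tau\le4\eta(s/2).
\]
In particular, $\sigma(t)\le\sigma(r)+2\int_{r/2}^tk(\tau)\,d\tau/\tau$ for $r<t<1$. Integration against $r\,dt/t^2$ gives
\[
\theta(r)\le\sigma(r)+2r\int_{r/2}^1k(\tau)\,\frac{d\tau}{\tau^2}
=\sigma(r)+4\eta(r/2)\le8\sup_{0<s\le r}\eta(s).
\]
Let $f_0=\sum c_i\chi_{(0,r_i)}\le f^*$ be a finite sum with $c_i>0$. For any $0<s_i\le r_i$, the function $g=\sum c_i\chi_{(0,s_i)}$ satisfies $g\le f^*$ and $\int\omega_gh=\sum c_i\eta(s_i)$. Therefore
\[
\int_0^1\omega_{f_0}S_\psi h=\sum c_i\theta(r_i)\le8\sup_{g^*\le f^*}\int_0^1\omega_g\,h.
\]
Let $f_0$ increase to $f^*$ almost everywhere along a sequence. Then $\omega_{f_0}\to\omega_f$ almost everywhere, and Fatou's lemma completes the proof of (a).

(b) Let $w\ge0$ and $\|w\|_{X'}\le1$. Let $w_j$ be the mean of $w$ on $I_j$, and put $\bar w=\sum w_j\chi_{I_j}$ and $h(s)=\bar w^*(s/4)$. Then $h=h^*$, $\|h\|_{X'}\le4$, and $h\ge w_j$ on $I_{j-1}$ for $j\ge1$. By \eqref{eq:local},
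\[
\int_{I_j}\omega_g\,w\le16\,w_j|I_j|\inf_{I_{j-1}}\omega_g\le8\int_{I_{j-1}}\omega_g\,h,\qquad j\ge1,
\]
and $\int_{I_0}\omega_gw\le4\|g\|_1\|w\|_1$. Sum over $j$ and take the supremum over $w$.
\end{proof}

\begin{theorem}[Normability for arbitrary profiles]\label{thm:main}
For every profile $\varphi$ and every r.i. space $X$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cO_\varphi(X)$ is closed under addition;
\item $\cO_\varphi(X)$ is solid;
\item $\cN_{\varphi,X}$ is r.i.-normable;
\item for all $u\in\cK\cap X$ and $h\in X'$,
\[
\int_0^1u\,S_\psi h\lesssim\|u\|_X\|h\|_{X'};
\]
\item $S_\psi$ is bounded on $(X^\circ)'$;
\item $X^\circ\in\Int(L^1,\Lambda_\varphi)$ and $\underline\alpha_{X^\circ}>0$;
\item $\cO_\varphi(X)\simeq\cO_\varphi(Z)$ for some r.i. space $Z\in\Int(L^1,\Lambda_\varphi)$ with $\underline\alpha_Z>0$.
\end{enumerate}
If $\varphi$ is admissible or $\overline\alpha_X<1$, then $X^\circ$ may be replaced by $X$ in \textup{(v)} and \textup{(vi)}.
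\end{theorem}

\begin{proof}
Conditions (i), (ii) and (iii) are equivalent by Theorem~\ref{thm:linear}.

Assume (iii). Given $u\in\cK\cap X$, choose $f$ as in Lemma~\ref{lem:cone}(b). By Lemma~\ref{lem:solid}(a),
\[
\int_0^1u\,S_\psi h\le8\|h\|_{X'}\sup_{g^*\le f^*}\cN_{\varphi,X}(g)
\lesssim\|h\|_{X'}\cN_{\varphi,X}(f)\lesssim\|h\|_{X'}\|u\|_X.
\]
This is (iv).

Assume (iv), and let $|g|\le|f|$ with $f\in\cO_\varphi(X)$. Choose $u$ as in Lemma~\ref{lem:cone}(a). Since $u+\|f\|_1\in\cK$, Lemma~\ref{lem:solid} gives
\[
\|\omega_g\|_X\lesssim\|g\|_1+\sup_{\|h\|_{X'}\le1}\int_0^1\bigl(u+\|f\|_1\bigr)S_\psi h\lesssim\cN_{\varphi,X}(f).
\]
So (ii) holds, and (i)--(iv) are equivalent for every r.i. space.

By Theorem~\ref{thm:core}, (iii) holds for $X$ exactly when it holds for $X^\circ$. It is therefore equivalent to (iv) for $X^\circ$. In view of \eqref{eq:same}, the latter reads
\[
\int_0^1u\,S_\psi h\lesssim\|u\|_X\|h\|_{(X^\circ)'},\qquad u\in\cK\cap X.
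\]
Since $S_\psi h$ is nonincreasing, \eqref{eq:core} shows that this is (v). Proposition~\ref{prop:S} gives the equivalence of (v) and (vi), and (vi) implies (vii) with $Z=X^\circ$. If (vii) holds, then $S_\psi$ is bounded on $Z'$ by Proposition~\ref{prop:S}. Hence $Z$ satisfies (iv), and (iii) follows. The last assertion comes from Theorem~\ref{thm:core}.
\end{proof}

\begin{remark}\label{rem:adm}
Let $\varphi$ be admissible and $0<s<1$. By \eqref{eq:adm}, $\varphi(st)\log(1/s)\lesssim\varphi(t)$. So the norms of $D_s$ on $\Lambda_\varphi$ and on $L^1$ tend to $0$ with $s$, and $\underline\alpha_X>0$ for every $X\in\Int(L^1,\Lambda_\varphi)$. Thus Theorem~\ref{thm:main} contains \eqref{eq:martin}. Even in this case it gives more: the embedding $\Lambda_\varphi\hookrightarrow X$ need not be assumed, and the non-normable classes are neither linear nor solid.
\end{remark}

\subsection{Critical rigidity}

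By \cite[Theorem~13]{M}, if $\varphi$ is admissible, $\Lambda_\varphi\hookrightarrow X$ and $\phi_X\simeq\varphi$, then $\cN_{\varphi,X}$ is r.i.-normable exactly when $X\simeq\Lambda_\varphi$. At this scale, admissibility is itself a consequence of linearity.

\begin{corollary}\label{cor:rigid}
Suppose that $\varphi\lesssim\phi_X$. Then $\cO_\varphi(X)$ is linear if and only if $\varphi$ is admissible and $X\simeq\Lambda_\varphi$.
\end{corollary}

\begin{proof}
If the class is linear, Theorem~\ref{thm:main} gives $\Lambda_\varphi\hookrightarrow X^\circ\hookrightarrow X$. Hence $\phi_{X^\circ}\simeq\phi_X\simeq\varphi$, and so
\[
\varphi(t/L)\lesssim\|D_{1/L}\|_{X^\circ\to X^\circ}\,\varphi(t),\qquad L>1.
\]
Since $\underline\alpha_{X^\circ}>0$, condition \eqref{eq:halving} holds for large $L$. Thus $\varphi$ is admissible. The rest follows from the theorem just quoted.
\end{proof}

\subsection{The exact range of the admissible theory}

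\begin{theorem}[Necessity of admissibility]\label{thm:sharp}
For a profile $\varphi$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\varphi$ is admissible;
\item $\cO_\varphi(X)$ is linear for every r.i. space $X\in\Int(L^1,\Lambda_\varphi)$;
\item $X^\circ\simeq X$ for every r.i. space $X$;
\item $S_\psi$ is bounded on $X'$ whenever $\cN_{\varphi,X}$ is r.i.-normable.
\end{enumerate}
If they fail, there is a Lorentz space $X\supset\Lambda_\varphi$ with $\underline\alpha_X=0$ for which $\cN_{\varphi,X}$ is r.i.-normable.
\end{theorem}

\begin{proof}
Remark~\ref{rem:adm} shows that (a) implies (b), and Corollary~\ref{cor:rigid} with $X=\Lambda_\varphi$ gives the converse. Theorems~\ref{thm:core} and~\ref{thm:main} give (a)$\Rightarrow$(c)$\Rightarrow$(d). It remains to construct the Lorentz space when $\varphi$ is not admissible. By Proposition~\ref{prop:S}, it will violate (d).

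Let $R>1$ and $0<\delta\le1$. Since \eqref{eq:halving} fails, there is $t\in(0,1]$ with $\varphi(t)<2\varphi(\delta t/R)$. Then $b=\delta t$ satisfies $b\le\delta$ and $\varphi(b)\le2\varphi(b/R)$. Starting from $a_0=1$, we can therefore choose $a_n<e_n<c_n<b_n\le a_{n-1}$ for $n\ge1$ such that
\begin{equation}\label{eq:points}
e_n=(n+1)a_n,\qquad c_n=2(n+1)e_n,\qquad\log(b_n/c_n)=4(n+1)^5
\end{equation}
and
\begin{equation}\label{eq:flat}
\varphi(b_n)\le2\varphi(e_n).
\end{equation}
Let $w=n!$ on $[a_n,a_{n-1})$, and put $\|v\|_X=\int_0^1v^*w$. The weight $w$ is nonincreasing. Since $(n+1)!\,a_n\le\frac12n!\,a_{n-1}$, it is integrable and
\begin{equation}\label{eq:phiX}
(n+1)!\,a_n\le\phi_X(a_n)\le2(n+1)!\,a_n,\qquad\phi_X(e_n)\le2\phi_X(a_n).
\end{equation}
Thus $\|D_{1/(n+1)}\|_{X\to X}\ge1/2$ for all $n$, and $\underline\alpha_X=0$.

We check condition (iv) of Theorem~\ref{thm:main}. Put $d_n=(n+1)!\,\psi(a_n)$. By \eqref{eq:points} and \eqref{eq:flat}, $\psi(c_n)\ge(n+1)\psi(a_n)$, so
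\[
d_n\le n!\,\psi(c_n)\le d_{n-1}.
\]
Let $\|h\|_{X'}\le1$. Then $h^*(s)\le\phi_X(s)/s$, and \eqref{eq:phiX} gives
\[
\psi(s)h^*(s)\le k!\,\psi(s)+2d_k\le3d_{k-1},\qquad a_k\le s<a_{k-1}.
\]
Hence $S_\psi h(t)\le n!+3d_n/\psi(t)$ on $[a_n,a_{n-1})$. In particular,
\[
S_\psi h\le4(n+1)!\quad\text{on }[a_n,c_n),\qquad
S_\psi h\le4\,n!\quad\text{on }[c_n,a_{n-1}).
\]
Let $u\in\cK$. Then $u(a_n)\le(c_n/a_n)^2u(c_n)$, and \eqref{eq:flat} gives $u(t)\ge c_nu(c_n)/(2t)$ on $[c_n,b_n)$. Therefore
\[
(n+1)\int_{a_n}^{c_n}u\le4(n+1)^5c_nu(c_n)\le2\int_{c_n}^{b_n}u.
\]
Combining these estimates, we obtain
\[
\int_0^1u\,S_\psi h\le12\sum_{n\ge1}n!\int_{c_n}^{a_{n-1}}u\le12\|u\|_X.
\]
By Theorem~\ref{thm:main}, $\cN_{\varphi,X}$ is r.i.-normable and $\Lambda_\varphi\hookrightarrow X^\circ\hookrightarrow X$.
\end{proof}

\begin{remark}
Normability does not even imply $X\in\Int(L^1,\Lambda_\varphi)$. Define the points by \eqref{eq:points}, with $a_0=1$ and $b_n=a_{n-1}$. Let $\varphi_0$ be the continuous function with $\varphi_0(1)=1$ which is constant on each $[e_n,b_n]$ and proportional to $t$ on each $[a_n,e_n]$. It is quasi-concave, so its least concave majorant $\varphi$ is a profile with $\varphi_0\le\varphi\le2\varphi_0$. Then \eqref{eq:flat} holds, and the space $X$ above generates a normable class. The operators
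\[
T_nv=\frac{\varphi(e_n)}{\varphi(a_n)}\,Pv(e_n)\,\chi_{(0,a_n)}
\]
are contractions on $L^1$ and on $\Lambda_\varphi$. Testing on $\chi_{(0,e_n)}$ and using \eqref{eq:phiX} gives $\|T_n\|_{X\to X}\ge(n+1)/4$.
\end{remark}

\section{Applications}\label{sec:appl}

\subsection{Weak-$L^\infty$ and the Hansson--Brezis--Wainger spaces}

For $1<q\le\infty$, let $L(\infty,q)$ be the class of $f\in L^1$ with $f^{**}-f^*\in L^q(dt/t)$. Let $\mathcal H_q$ be the space with norm
\[
\|f\|_{\mathcal H_q}=\left\|\frac{f^{**}(t)}{\log(e/t)}\right\|_{L^q(dt/t)}.
\]
Thus $L(\infty,\infty)$ is weak-$L^\infty$ and $\mathcal H_\infty=\exp L$. In \cite{BMR} the limiting Sobolev embedding was sharpened by replacing the target $\mathcal H_n$ with the smaller class $L(\infty,n)$. One addition leads back from the smaller target to the larger one.

\begin{corollary}
For $1<q\le\infty$, we have $L(\infty,q)+L(\infty,q)=\mathcal H_q$.
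\end{corollary}

\begin{proof}
For $q<\infty$ we have $L(\infty,q)=\cO_\varphi(L^q)$ with $\varphi(t)=t^{1/q}$. The least r.i. space containing this class is $\mathcal H_q$, by \cite[Theorem~14]{M}. The same is true for $q=\infty$. Indeed, \eqref{eq:fss} gives $L(\infty,\infty)\subset\mathcal H_\infty$, and $f(t)=\log(1/t)$ belongs to $L(\infty,\infty)$ and has $f^{**}(t)=\log(e/t)$. Now apply Theorem~\ref{thm:sum}.
\end{proof}

\subsection{Slowly varying profiles and the Gaussian case}

For power profiles there are normable classes for which the classical Hardy--Copson absorption argument fails \cite[Remark~15]{M}. For slowly varying profiles that argument, applied in the core, accounts for all normable classes.

\begin{corollary}
Suppose that for every $\varepsilon>0$ there is $C_\varepsilon$ such that $\varphi(rt)\le C_\varepsilon r^\varepsilon\varphi(t)$ whenever $1\le r\le1/t$. Then
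\[
\cO_\varphi(X)\text{ is linear}\iff\underline\alpha_{X^\circ}>0
\iff\cN_{\varphi,X}(f)\simeq\left\|\frac{f^{**}}\varphi\right\|_X.
\]
If $\overline\alpha_X<1$, these conditions are equivalent to $\underline\alpha_X>0$.
\end{corollary}

\begin{proof}
The third condition implies the first, and the first implies the second by Theorem~\ref{thm:main}. Let $0<\varepsilon<\underline\alpha_{X^\circ}$ and $v=(\omega_f+\|f\|_1)\chi_{(0,1)}$. By \eqref{eq:fss}, $f^{**}=\|f\|_1+Q(\varphi\omega_f)$. Since $1/\varphi(t)\le C_\varepsilon t^{-\varepsilon}$, it follows that
\[
\frac{f^{**}(t)}{\varphi(t)}\lesssim v(t)+\int_1^\infty r^{\varepsilon-1}v(rt)\,dr.
\]
The integral $\int_1^\infty r^{\varepsilon-1}\|D_{1/r}\|_{X^\circ\to X^\circ}\,dr$ is finite. Minkowski's inequality and Theorem~\ref{thm:core} therefore give
\[
\|f^{**}/\varphi\|_X\le\|f^{**}/\varphi\|_{X^\circ}\lesssim\|v\|_{X^\circ}\lesssim\cN_{\varphi,X}(f).
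\]
The reverse estimate holds because $f^{**}/\varphi$ dominates both $\omega_f$ and $\|f\|_1$. The last assertion follows from Theorem~\ref{thm:core}.
\end{proof}

The corollary applies to $\varphi=1$ and to the Gaussian profile, normalized as $\varphi(t)=(1+\frac12\log\frac1t)^{-1/2}$. For both profiles, $\cO_\varphi(L^{p,q})$ is normable when $1<p<\infty$ and $1\le q\le\infty$, whereas $\cO_\varphi(L^\infty)$ and $\cO_\varphi(\exp L^\beta)$, $\beta>0$, are not closed under addition.

\end{document}
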